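\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\calD}{\mathcal D}
\newcommand{\pr}{\mathbf p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Growth rates of linear groups need not be well-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct lattices in the Lie group $\Sol$ whose exponential growth rates,
taken over all finite generating sets, contain an infinite strictly decreasing
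sequence. These groups embed in $\SL(3,\ZZ)$. The well-ordering question of
Fujiwara and Sela therefore has a negative answer both for linear groups and
for lattices in Lie groups. The construction also applies to certain
Baumslag--Solitar and lamplighter groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a group with a finite generating set $S$, and let $B_S(\ell)$ be
the set of products of at most $\ell$ elements of $S\cup S^{-1}$. The
\emph{growth rate} of $(\Gamma,S)$ is
\[
\omega(\Gamma,S):=\lim_{\ell\to\infty}|B_S(\ell)|^{1/\ell},
\]
and $\xi(\Gamma)\subset\RR$ denotes the set of these numbers as $S$ varies.
Fujiwara and Sela proved that $\xi(\Gamma)$ is well-ordered when $\Gamma$ is
hyperbolic. In the last section of \cite{FS} they ask whether the same is true,
or at least whether $\xi(\Gamma)$ has a minimum, for linear groups of exponential
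growth and for lattices in Lie groups. The purpose of this article is to show that
well-ordering fails in both classes.

\subsection{Decreasing sequences of growth rates}
Let $J\geq3$ and $q\geq 3$ be integers, and let $P\in\ZZ[x^{\pm1}]$ be one of
\begin{equation}\label{e.P}
q-x-x^{-1},\qquad q-x,\qquad q .
\end{equation}
We consider the metabelian group
\[
\Gamma_P:=\big(\ZZ[x^{\pm1}]/(P)\big)\rtimes\langle t\rangle,
\qquad tct^{-1}=x^{2J}c,
\]
where $t$ has infinite order. In the three cases this is, respectively, the
fundamental group of a torus bundle with hyperbolic monodromy, the
Baumslag--Solitar group $\BS(1,q^{2J})$, and the lamplighter group
$(\ZZ/q)^{2J}\wr\ZZ$.

\begin{thm}[See \S~\ref{s.proof}]\label{t.main}
There are integers $J$ and $q_0$ with the following property. For $q\geq q_0$ and
$P$ as in \eqref{e.P}, the group $\Gamma_P$ has generating sets $S_k$, indexed by
the odd integers $k\geq3$ and of cardinality at most $2J+10$, such that:
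\begin{enumerate}
\item $\omega(\Gamma_P,S_k)$ converges to a limit $\omega_\infty>3$;
\item $\omega(\Gamma_P,S_k)>\omega_\infty$ for all sufficiently large $k$.
\end{enumerate}
In particular $\xi(\Gamma_P)$ is not well-ordered.
\end{thm}

The sets $S_k$ are written down in \S~\ref{s.gens}.

\begin{cor}\label{c.main}\
\begin{enumerate}
\item Every closed $3$-manifold with $\Sol$ geometry has a finite cover whose
fundamental group $\Gamma$ is a lattice in $\Sol$, embeds in $\SL(3,\ZZ)$, and has
a set of growth rates that is not well-ordered.
\item For these $\Gamma$, the growth rates of the non-amenable lattice
$\Gamma\times F_2$ in $\Sol\times\SL(2,\RR)$ are not well-ordered.
\item For every $n\geq2$ there is $m\geq1$ such that $\xi(\BS(1,n^m))$ is not
well-ordered.
\item For $n\geq3$, the union of the sets $\xi(\Gamma)$ over all finitely
generated subgroups $\Gamma<\SL(n,\ZZ)$ is not well-ordered.
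\end{enumerate}
\end{cor}

\subsection{Relation with earlier work}
Fujiwara \cite{Fuj} extended the theorem of \cite{FS} to equationally Noetherian
groups with a suitable acylindrical action on a hyperbolic space. His results
cover lattices in simple Lie groups of rank one. They also cover the fundamental
groups of exponential growth of closed orientable $3$-manifolds, with $\Sol$
geometry left out. Corollary~\ref{c.main}(1) shows that this exception is
necessary. For a hyperbolic group \cite{FS} or a rank one lattice \cite{Fuj},
even the growth rates of all finitely generated subgroups form a well-ordered
set, in contrast with Corollary~\ref{c.main}(4). The first three growth rates of
a free group were recently determined in \cite{FKT}. Minimal growth rates of
Baumslag--Solitar and lamplighter groups are studied in \cite{BT}.

The earlier examples known to us in which $\xi(\Gamma)$ is not well-ordered are
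non-Hopfian free products \cite{Sam} and groups of non-uniform exponential growth
(see \cite{Wil}, and \cite{SS} for recent work). Neither mechanism is available in
a finitely generated subgroup of $\mathrm{GL}(n,\mathbb C)$: such a group is
Hopfian, and if it has exponential growth then this growth is uniform \cite{EMO}.

\subsection{Perspectives}
Our decreasing sequences are not claimed to approach $\inf\xi(\Gamma)$. We thus do
not answer the weaker question of \cite{FS}, whether this infimum is attained for
every linear group. We make no claim about $\xi(\Gamma)$ for a lattice $\Gamma$ in
a semisimple group, and we do not know whether the finite cover in
Corollary~\ref{c.main}(1) is needed.

\subsection{Tools and techniques I: the limit representation}
The construction can be described from the point of view of Burger, Iozzi, Parreau and
Pozzetti \cite{BIPP}. They study a divergent family of real representations
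through a single representation over a non-Archimedean real closed field of
finite transcendence degree.

In the $\Sol$ case let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=q$. Sending $x$ to
$\lambda$ turns $S_k$ into a representation of a free group in the affine group of
$\RR$. Its coefficients are fixed Laurent polynomials in $\lambda$ and
$\sigma=\lambda^{Jk}$. As $q,k\to\infty$, these representations converge in the real
spectrum of the representation variety to one defined over $\mathbb Q(\lambda,\sigma)$,
where $\lambda$ is infinitely large and $\sigma$ exceeds all powers of $\lambda$. The
field now has transcendence degree two, and the monomials $\lambda^{Ji}\sigma^j$
form a planar lattice.

We compute $\omega_\infty$ from a counting problem on this plane. Returning to a
real representation changes that problem in two ways. The relation
$\sigma=\lambda^{Jk}$ rolls the plane into a cylinder, and the relation
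$P(\lambda)=0$ introduces carries between neighbouring coefficients. We estimate
both effects directly, so the proofs use no statement of \cite{BIPP}. The
substitution $\sigma=\lambda^{Jk}$ has a precedent in Boyd's description of limits of
Mahler measures \cite{Boyd}.

\subsection{Tools and techniques II: dimers and double covers}
The generators are chosen so that, without carries, the counting problem is
exactly that of weighted matchings of the hexagonal lattice or of one of its
cylindrical quotients. Csikv\'ari \cite{Csi} showed that among the double covers of
a finite bipartite graph the trivial one has the most matchings; see also
\cite{Ruo}. This is the reason why a cylinder gives a larger growth rate than the
plane.

The gain is exponentially small in $k$, whereas carries occur with a frequency
that does not depend on $k$. We therefore need a strict form of Csikv\'ari's
inequality that survives perturbations of arbitrary sign. This is
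Proposition~\ref{p.cover}.

\subsection*{Structure of the paper}
In \S~\ref{s.prelim} we collect the facts on polymer models that we need, and in
\S~\ref{s.cover} we prove the inequality for double covers. In \S~\ref{s.gens} we
define $S_k$ and express its growth rate by a partition function. This is turned
into a polymer model in \S~\ref{s.carry}. The results above are proved in
\S~\ref{s.proof}.

\section{Preliminaries}\label{s.prelim}

\subsection{Polymer models}
The material here is classical, see \cite{GK,Dob}; we include the short proofs.

Let $X$ be a simple graph with all degrees at most $3$. A \emph{polymer} is a finite
non-empty set of vertices spanning a connected subgraph. Walking around a spanning
tree shows that a given vertex lies in at most $9^m$ polymers of size $m$. An
\emph{activity} is a function $a$ on polymers. It is \emph{$\theta$-small} if
$|a(\gamma)|\leq\theta^{|\gamma|}$ for all $\gamma$. For a finite set $W$ of vertices put
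\[
\Xi(W)=\Xi(W;a):=\sum_{\{\gamma_1,\dots,\gamma_r\}}a(\gamma_1)\cdots a(\gamma_r),
\]
the sum being over all sets of pairwise disjoint polymers in $W$, including the
empty set. We write $\mathbf 1_E$ for the activity equal to $1$ on edges and to $0$
on all other polymers.

\begin{lem}\label{l.polymer}
Let $a$ be a complex $\theta$-small activity, with $0<\theta\leq1/36$.
\begin{enumerate}
\item We have $\Xi(W)\neq0$, and $|\Xi(W)/\Xi(W\smallsetminus v)-1|\leq1/2$ for
$v\in W$. In particular $\Xi(W)>0$ if $a$ is real.
\item If $a$ and $a'$ are real and $\theta$-small, then
\[
|\log\Xi(W;a)-\log\Xi(W;a')|\leq\sum_{\gamma\subset W}2^{|\gamma|}|a(\gamma)-a'(\gamma)|.
\]
\item If $a$ is real, then $\log\Xi(W)=\sum_{\gamma\subset W}f(\gamma)$, summed over
polymers. Here $f(\gamma)$ depends only on the values of $a$ on subsets of $\gamma$,
and $|f(\gamma)|\leq(144\theta)^{|\gamma|}$.
\end{enumerate}
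\end{lem}

\begin{proof}
(1) We have
$\Xi(W)=\Xi(W\smallsetminus v)+\sum_{v\in\gamma\subset W}a(\gamma)\Xi(W\smallsetminus\gamma)$.
By induction on $|W|$ we know that
$|\Xi(W\smallsetminus\gamma)|\leq2^{|\gamma|-1}|\Xi(W\smallsetminus v)|$. The claim follows
from $\sum_{m\geq1}(9\theta)^m2^{m-1}\leq1/2$.

(2) The derivative of $\log\Xi(W)$ with respect to $a(\gamma)$ is
$\Xi(W\smallsetminus\gamma)/\Xi(W)$, which is bounded by $2^{|\gamma|}$. Integrate along the
segment from $a$ to $a'$.

(3) For every finite set $U$ put
$f(U):=\sum_{W\subset U}(-1)^{|U\smallsetminus W|}\log\Xi(W)$. Since $\log\Xi$ is additive
over connected components, $f(U)=0$ unless $U$ is a polymer. M\"obius inversion
gives the formula.

Now replace each $a(\gamma')$ by $a(\gamma')\prod_{v\in\gamma'}w_v$, with complex variables
$|w_v|\leq1/(36\theta)$. By (1), $\log\Xi(W)$ is holomorphic in these variables and
bounded by $|W|$. So $f(\gamma)$ is bounded by $4^{|\gamma|}$. It vanishes whenever
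$w_v=0$ for some $v\in\gamma$. The Schwarz lemma in each variable gives the bound
$4^{|\gamma|}(36\theta)^{|\gamma|}$ at the point where all $w_v=1$.
\end{proof}

\subsection{The hexagonal lattice and its quotients}\label{s.hex}
Let $H$ be the graph on $\ZZ^2$ in which $(i,j)$ is joined to $(i+1,j)$ always, and
to $(i,j+1)$ when $i+j$ is even. This is the hexagonal lattice. The group
$L:=\{(i,j):i+j\text{ even}\}$ acts on $H$ by translations, and its two orbits are the
colour classes. If $\Lambda<L$ has no non-zero element of $\ell^1$-norm less than $4$,
then $H/\Lambda$ is a simple cubic bipartite graph.

For odd $k\geq3$ put $X_k:=H/\ZZ(k,-1)$. The map $\pi_k(i,j):=i+kj$ identifies its
vertex set with $\ZZ$. Its edges are then $\{v,v+1\}$ for all $v$, and $\{v,v+k\}$
for even $v$.

Let $a$ be a real, $L$-invariant, $\theta$-small activity on $X=H/\Lambda$, with
$\theta\leq10^{-4}$. Choose vertices $v_0,v_1$ of different colours and define the
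\emph{pressure}
\[
\pr(X,a):=\frac12\sum_{v\in\{v_0,v_1\}}\ \sum_{\gamma\ni v}\frac{f(\gamma)}{|\gamma|}.
\]
By Lemma~\ref{l.polymer}(3), the terms with $|\gamma|\geq m$ contribute at most
$2(1296\theta)^m$ in absolute value.

\begin{lem}\label{l.pressure}
For activities as above the following hold.
\begin{enumerate}
\item If the number of edges leaving the finite sets $W_n$ is $o(|W_n|)$, then
$|W_n|^{-1}\log\Xi(W_n)\to\pr(X,a)$. In particular $|\pr(X,a)|\leq\log2$, and
$\pr(X,a)=|X|^{-1}\log\Xi(X)$ for finite $X$.
\item $|\pr(X,a)-\pr(X,a')|\leq\max_v\sum_{\gamma\ni v}2^{|\gamma|}|a(\gamma)-a'(\gamma)|$.
\item Let $\Lambda'<\Lambda$, and suppose that every non-trivial deck transformation of
$\pi\colon X'=H/\Lambda'\to X$ moves each vertex a distance at least $m$. If
$a'(\gamma)=a(\pi\gamma)$ for $|\gamma|<m$, then
$|\pr(X',a')-\pr(X,a)|\leq4(1296\theta)^m$.
\end{enumerate}
\end{lem}

\begin{proof}
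For (1), the two colours have asymptotic density $1/2$ in $W_n$, and only $o(|W_n|)$
vertices of $W_n$ are within a fixed distance of its complement. So (1) follows from
Lemma~\ref{l.polymer}. Such sets $W_n$ exist in every $H/\Lambda$, hence (2) follows from
Lemma~\ref{l.polymer}(2). In (3), $\pi$ maps the polymers of size less than $m$ through
$v$ bijectively to those through $\pi(v)$, and it is an isomorphism on the subgraphs
they span. These polymers contribute equally to the two pressures.
\end{proof}

\section{Double covers}\label{s.cover}

This section is devoted to the following perturbative form of the inequality of
\cite{Csi}. The proof uses the device of duplicated variables, familiar from
correlation inequalities \cite{Gin}.

\begin{prop}\label{p.cover}
There is an absolute constant $y_0>0$ with the following property. Let $X$ be a
finite bipartite graph with degrees at most $3$. Let $a=y\mathbf 1_E+b$, where
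$0<y\leq y_0$ and $b$ is real and $y^2$-small. Let $\wt X\to X$ be a double cover
that is trivial over every polymer $\gamma$ with $b(\gamma)\neq0$. Give both lifts of
such a polymer, or of an edge, its activity, and give activity $0$ to the other
polymers of $\wt X$. Then
\[
\Xi(\wt X)\leq\Xi(X)^2 .
\]
If some cycle of length $\ell$ in $X$ does not lift to a closed path, then
\[
\Xi(\wt X)\leq\big(1-(y/3)^\ell\big)\,\Xi(X)^2 .
\]
\end{prop}

We separate the two summands of $a$. A \emph{tile} $p$ is either a \emph{dimer}, that
is an edge with weight $a_p=y$, or a \emph{$b$-tile}, that is a polymer $\gamma$ with
weight $a_p=b(\gamma)\neq0$. Then $\Xi(X)$ is the total weight of the sets of disjoint
tiles. For each tile fix a spanning tree of its support $\gamma_p$.

A \emph{diagram} consists of a multiset of tiles that covers each vertex at most twice,
and of a set $D$ of doubly covered vertices such that $|D\cap\gamma_p|$ is even for every
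tile $p$ of the multiset. Its \emph{weight} is
\begin{equation}\label{e.weight}
(-1)^{|D|}\;2^{-\#\{\text{doubly covered vertices}\}}\;
2^{-\#\{\text{repeated tiles}\}}\prod_p(2a_p),
\end{equation}
where the product is taken with multiplicity.

The tree of $p$ contains a unique set of edges whose boundary modulo $2$ is
$D\cap\gamma_p$. The sum modulo $2$ of these edge sets, over the multiset, is the
\emph{trace} of the diagram. Each vertex of $D$ is covered twice, so the trace is
\emph{even}: it has even degree at every vertex. For an even edge set $A$ let $w(A)$ be
the total weight of the diagrams with trace $A$.

We describe the cover by signs $\chi(e)=\pm1$. Thus $\wt X$ has vertices $(v,\pm1)$, and
$(v,s)$ is joined to $(v',\chi(e)s)$ for $e=\{v,v'\}$. Put $\chi(A):=\prod_{e\in A}\chi(e)$.

\begin{lem}\label{l.switch}
$\Xi(\wt X)=\sum_A\chi(A)w(A)$ and $\Xi(X)^2=\sum_Aw(A)$.
\end{lem}

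\begin{proof}
For each tile choose $\chi_p\colon\gamma_p\to\{\pm1\}$ with $\chi_p(v)\chi_p(v')=\chi(e)$ along
the edges $e=\{v,v'\}$ of its tree. The two lifts of $p$ are
$\{(v,s\chi_p(v)):v\in\gamma_p\}$ for $s=\pm1$.

A set of disjoint lifted tiles projects to a multiset $p_1,\dots,p_r$ covering each vertex
at most twice. The number of sets with a given projection is
\[
2^{-\#\{\text{repeated tiles}\}}\sum_{s_1,\dots,s_r=\pm1}\
\prod_v\frac{1-s_is_j\chi_{p_i}(v)\chi_{p_j}(v)}2 ,
\]
where $v$ runs over the doubly covered vertices and $p_i,p_j$ are the two tiles covering $v$.

Expand the product, and let $D$ be the set of vertices at which the second term is chosen.
The sum over the signs vanishes unless every $|D\cap\gamma_{p_i}|$ is even, and then it gives
a factor $2^r$. In that case $\prod_{v\in D\cap\gamma_p}\chi_p(v)$ is the product of $\chi$ over the
set of tree edges with boundary $D\cap\gamma_p$. This proves the first formula. The second is
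the case $\chi\equiv1$.
\end{proof}

\begin{lem}\label{l.positive}
If $y_0$ is small enough, then $w(A)>0$ for every even edge set $A$. Moreover
$w(A+C)\geq(y/3)^\ell w(A)$ for every cycle $C$ of length $\ell$.
\end{lem}

\begin{proof}
Since $X$ is bipartite with degrees at most $3$, the set $A$ is a disjoint union of cycles
of even length. The \emph{reference diagram} has one dimer on each edge of $A$, and its set
$D$ is the vertex set of $A$. It has trace $A$ and weight $y^{|A|}$.

Consider any diagram with trace $A$. Call one of its tiles \emph{plain} if it is a
non-repeated dimer on an edge of $A$ with both ends in $D$. Group the remaining tiles into
classes, by the equivalence relation generated by overlapping, and call these classes
\emph{defects}. The supports of the defects are disjoint polymers.

An edge of $A$ that is not contained in the support of a single defect lies in the tree of no
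non-plain tile. It therefore carries a plain dimer. So the diagram is obtained from the
reference diagram by changing, for each support $\gamma$, the tiles contained in $\gamma$ and
the set $D\cap\gamma$.

The conditions on such a change involve one support $\gamma$ at a time. They are the covering
conditions at the vertices of $\gamma$, the parity conditions for tiles in $\gamma$, the value
of the trace on edges in $\gamma$, and the requirement that a reference dimer with exactly one
end in $\gamma$ have that end in $D$. Changes with disjoint supports can thus be made
independently. By \eqref{e.weight}, the factors by which they alter the weight multiply.
Hence
\begin{equation}\label{e.wA}
w(A)=y^{|A|}\,\Xi(X;a_A),
\end{equation}
where $y^{|A|}a_A(\gamma)$ is the total weight of the diagrams with trace $A$ that have exactly
one defect, supported on $\gamma$. The number $a_A(\gamma)$ depends only on which of the edges
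meeting $\gamma$ belong to $A$.

We now bound $a_A(\gamma)$. Suppose that an edge $e\in A$ carries no plain dimer. Then the dimers
on $e$ contribute nothing to the trace: there are none, or there are two, or there is one whose
ends are not in $D$. So $e$ lies in the tree of a $b$-tile, and we charge the missing factor
$2y$ to that tile. After this a $b$-tile $p$ contributes at most
\[
2|a_p|(2y)^{-(|\gamma_p|-1)}\leq2y^{|\gamma_p|}
\]
in absolute value, and a non-plain dimer contributes $2y$. Both are at most $2y^{|\gamma_p|/2}$.
The non-plain tiles cover $\gamma$, and there are at most $2|\gamma|$ of them. The vertex factors
in \eqref{e.weight} change by a ratio of modulus at most $2^{|\gamma|}$. Each diagram therefore
contributes at most $(8\sqrt y)^{|\gamma|}$ to $|a_A(\gamma)|$.

There are at most $C_0^{|\gamma|}$ such diagrams, for an absolute constant $C_0$. Indeed, give
each vertex of $\gamma$ two slots and place the tiles contained in $\gamma$ in these slots. The
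diagram is determined by the state of each slot (empty, dimer or $b$-tile), the pairs of slots
joined by tree edges, and $D\cap\gamma$.

So $a_A$ is $\frac1{36}$-small if $y_0$ is small enough, and $w(A)>0$ by
Lemma~\ref{l.polymer}(1). The activities $a_A$ and $a_{A+C}$ agree on polymers disjoint from $C$.
Removing the $\ell$ vertices of $C$ one at a time, the same lemma gives
$\Xi(X;a_{A+C})\geq3^{-\ell}\,\Xi(X;a_A)$. As $|A+C|\leq|A|+\ell$, the last claim follows from
\eqref{e.wA}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cover}]
Let $w_\pm\geq0$ be the sum of $w(A)$ over the even sets with $\chi(A)=\pm1$. By
Lemma~\ref{l.switch},
\[
\Xi(\wt X)/\Xi(X)^2=(w_+-w_-)/(w_++w_-)\leq1 .
\]
If $C$ does not lift to a closed path, then $\chi(C)=-1$ and $A\mapsto A+C$ exchanges the two
classes of even sets. Lemma~\ref{l.positive} then gives $w_-\geq(y/3)^\ell w_+$, which implies
the second inequality.
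\end{proof}

\section{Generating sets and word length}\label{s.gens}

In this section we encode the graph $X_k$ in a generating set of $\Gamma_P$ and express the
growth rate through a sum over Laurent polynomials.

\subsection{The generators}
Write the elements of $B:=\ZZ[x^{\pm1}]$ as $c=\sum_ic_ix^i$, and put $|c|_1:=\sum_i|c_i|$. We call
an exponent $i$ a \emph{position}, and we call the vertex $\lfloor i/J\rfloor$ of $X_k$ its
\emph{block}. Positions are labelled as follows:
\begin{itemize}
\item $Jv$ is the position of the vertex $v$;
\item $Jv+1$ is the position of the edge $\{v,v+1\}$;
\item $Jv+2$, for $v$ even, is the position of the edge $\{v,v+k\}$;
\item all other positions are \emph{spare}.
\end{itemize}
For a vertex $v$, an edge $e$ and a spare position $s$, we write $u_v,u_e,u_s$ for the
corresponding monomials and $c_v,c_e,c_s$ for the corresponding coefficients of $c$.

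An edge position is \emph{attached} to the two ends of the edge, one of which is its block. Any
other position is attached to its block only. At most $J+2$ positions are attached to a given
vertex.

Let $\calD_k\subset B$ consist of all $u_v$, all $u_s$, and the four elements
\[
u_e,\qquad u_e+u_v,\qquad u_e+u_{v'},\qquad u_e+u_v+u_{v'}
\]
for each edge $e=\{v,v'\}$. This set is invariant under multiplication by $x^{\pm2J}$. We define
$S_k\subset\Gamma_P$ to consist of $t$ and of the images of those elements of $\calD_k$ that come
from the two vertices, three edges and $2J-5$ spare positions in the blocks $0$ and $1$. Then
$|S_k|\leq2J+10$. The set $S_k$ generates $\Gamma_P$, because it contains $t$ and the images of
$1,x,\dots,x^{2J-1}$.

Let $\|c\|$ be the word length of $c\in B$ with respect to $\calD_k$. Put
$c_e^\pm:=\max(\pm c_e,0)$ and
\[
I_v(c):=\Big[-\sum_{e\ni v}c_e^-,\ \sum_{e\ni v}c_e^+\Big].
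\]

\begin{lem}\label{l.norm}
For every $c\in B$,
\begin{equation}\label{e.norm}
\|c\|=\sum_s|c_s|+\sum_e|c_e|+\sum_v\dist\big(c_v,I_v(c)\big).
\end{equation}
Some shortest word uses only generators coming from positions in the support of $c$. Moreover
$\frac13|c|_1\leq\|c\|\leq|c|_1$.
\end{lem}

\begin{proof}
Use $|c_e|$ generators of the edge $e$, all with the sign of $c_e$. Their contributions to the
two ends of $e$ can be chosen independently. So we can produce any integer of $I_v(c)$ at each
vertex $v$, and then complete with generators $u_v$ and $u_s$. This gives a word of the length
stated in \eqref{e.norm}, and it is of the required form since $0\in I_v(c)$.

Conversely, any word for $c$ uses $c_e^++r_e$ positive and $c_e^-+r_e$ negative generators of
$e$, for some $r_e\geq0$. It then needs at least $\dist(c_v,I_v(c))-\sum_{e\ni v}r_e$ letters
$\pm u_v$. The total saving is at most $2\sum_er_e$, which is the number of additional edge
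letters. This proves \eqref{e.norm}.

The last assertion follows from
$\dist(c_v,I_v(c))\leq|c_v|\leq\dist(c_v,I_v(c))+\sum_{e\ni v}|c_e|$.
\end{proof}

\subsection{The growth rate}
For a finite set $U$ of vertices let $B(U)$ be the group of polynomials supported on positions
attached to $U$. For $h\in B$ let $\tau(h)$ be the set of vertices to which one of the positions
$i-1,i,i+1$ is attached, for some $i$ with $h_i\neq0$. Each $\tau(x^i)$ is a polymer with at most
$6$ vertices. Define
\[
R(U):=\{Ph:\tau(h)\subset U\}\subset B(U),\qquad
Z(U;z):=\sum_{\bar c\in B(U)/R(U)}z^{\|\bar c\|},
\]
where $\|\bar c\|$ is the least length of an element of the coset $\bar c$. Put
$V_n:=\{0,\dots,2n-1\}$. The next lemma rests on the usual description of words in a wreath
product, as in \cite{Par}.

\begin{lem}\label{l.radius}
The power series $\sum_{n\geq1}z^nZ(V_n;z)$ has radius of convergence $1/\omega(\Gamma_P,S_k)$.
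\end{lem}

\begin{proof}
Let $N(\ell)$ be the number of pairs $(n,\bar c)$ with $\bar c\in B(V_n)/R(V_n)$ and
$n+\|\bar c\|\leq\ell$. It suffices to prove that
\[
|B_{S_k}(\ell)|\leq(2\ell+1)^2N(\ell+k+1),\qquad
N(\ell)\leq(12\ell+1)^{(2k+2)J}\,|B_{S_k}(\ell+k+1)| .
\]

Take a word of length at most $\ell$, and let $[m,m+n]$ be the range of the $t$-exponents of its
prefixes. The word represents $(x^{2Jm}c)\,t^{m'}$, where $|m|,|m'|\leq\ell$, $c\in B(V_{n+k+1})$
and $\|c\|\leq\ell-n$. This gives the first inequality.

For the second, send $(n,\bar c)$ to $ct^n\in\Gamma_P$, where $c$ is a shortest element of
$\bar c$. The support of $c$ lies in the blocks $-k,\dots,2n-1$. Visiting these blocks from left
to right and using Lemma~\ref{l.norm}, we see that $ct^n$ has length at most $n+\|c\|+k+1$.

If two pairs have the same image, then they have the same $n$, and their shortest elements differ
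by some $Ph$. Since $q\geq3$ we have $|h|_1\leq|Ph|_1\leq6\ell$. Since $P$ has non-zero constant
term, $h$ is also supported in the blocks $-k,\dots,2n-1$. Now $\tau(x^i)\subset V_n$ whenever
the block of $i$ lies in $[1,2n-k-2]$. So the class of $Ph$ modulo $R(V_n)$ is determined by the
coefficients of $h$ at a fixed set of at most $(2k+2)J$ positions. The second inequality follows.
\end{proof}

\section{Carries as a perturbation}\label{s.carry}

Our goal here is to write $Z(V;z)$ as a dimer model with a perturbation that is small for large
$q$, uniformly in $k$.

For $0<z\leq1/2$ put $\alpha:=\sum_{m\in\ZZ}z^{|m|}=(1+z)/(1-z)$. Let $\mathbf m$ be a random
integer taking the value $m$ with probability $z^{|m|}/\alpha$, and set
\begin{equation}\label{e.y}
\mu:=\EE|\mathbf m|,\qquad\beta:=\alpha+3\mu,\qquad
y:=\operatorname{Var}(|\mathbf m|)/\beta^2 .
\end{equation}
These are continuous functions of $z$ alone. We have $y>0$, and $y\to0$ as $z\to0$. Let $\nu(V)$
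be the number of spare and edge positions attached to $V$.

\begin{prop}\label{p.expansion}
Given $J\geq3$ and $\varepsilon>0$, there is $q_0$ such that the following holds for $q\geq q_0$
and $0<z\leq1/2$. There are real, $L$-invariant, $\varepsilon$-small activities $b_k$ on $X_k$ and
$b_\infty$ on $H$, continuous in $z$, such that:
\begin{enumerate}
\item for every finite set $V$ of vertices of $X_k$,
\[
Z(V;z)=\alpha^{\nu(V)}\beta^{|V|}\;\Xi(V;y\mathbf 1_E+b_k);
\]
\item $b_\infty(\gamma)=b_k(\pi_k\gamma)$ whenever $k\geq11$ and $|\gamma|<k/2$.
\end{enumerate}
\end{prop}

\subsection{Reduced representatives}
We order $B$ by declaring $c\prec c'$ if $\|c\|<\|c'\|$, or if $\|c\|=\|c'\|$ and $c'-c$ has
positive leading coefficient. Let $U$ be a finite set of vertices and $c\in B$. Among the $h$ with
$\tau(h)\subset U$, only finitely many satisfy $\|c+Ph\|\leq\|c\|$. So there is a unique one,
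$h^U(c)$, for which $c+Ph$ is least. Put $\varphi_U(c):=1$ if $h^U(c)=0$, and $\varphi_U(c):=0$
otherwise. Then
\begin{equation}\label{e.Zphi}
Z(V;z)=\sum_{c\in B(V)}\varphi_V(c)\,z^{\|c\|}.
\end{equation}

If $\tau(h)\subset U$, then by \eqref{e.norm} the increment $\|c+Ph\|-\|c\|$ depends only on $h$
and on the coefficients of $c$ attached to $U$. Hence $\varphi_U(c)$ depends only on these
coefficients.

Suppose that $U=U_1\sqcup U_2$ with no edge between $U_1$ and $U_2$. Then no position is attached
to both sets. As each $\tau(x^i)$ is connected, every $h$ with $\tau(h)\subset U$ splits as
$h_1+h_2$ with $\tau(h_j)\subset U_j$, and the increments add. So $c+Ph\prec c$ implies
$c+Ph_j\prec c$ for some $j$. Therefore $\varphi_U=\varphi_{U_1}\varphi_{U_2}$.

Define
\[
\psi_U:=\sum_{W\subset U}(-1)^{|U\smallsetminus W|}\varphi_W,
\qquad\text{so that}\qquad\varphi_V=\sum_{U\subset V}\psi_U .
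\]
The function $\psi_U$ also depends only on the coefficients attached to $U$, and it is
multiplicative over the components of $U$. Clearly $|\psi_U|\leq2^{|U|}$. The next lemma says that
$\psi_U$ vanishes unless these coefficients are large on average.

\begin{lem}\label{l.rare}
There is $C_1$, depending only on $J$, such that if $q\geq C_1$, $c\in B(U)$ and $\psi_U(c)\neq0$,
then $|c|_1\geq q|U|/C_1$.
\end{lem}

\begin{proof}
Let $W\subset U$ and $h:=h^W(c)$. Put $d:=c+(P-q)h$ and $c':=c+Ph=d+qh$. For a set $T$ of
positions let $h_T$ be the part of $h$ supported on $T$. Then $\tau(h-h_T)\subset W$. The
minimality of $c'$ and the bound $\|(P-q)h_T\|\leq2|h_T|_1$ give
\[
\|c'\|\leq\|c'-qh_T\|+2|h_T|_1 .
\]
The polynomial $c'-qh_T$ agrees with $d$ on $T$ and with $c'$ elsewhere.

We apply this to $T=\{s\}$, to $T=\{e,v,v'\}$ for an edge $e=\{v,v'\}$, and to $T=\{v\}$. Cancelling
the unchanged terms of \eqref{e.norm}, and using that each interval $I_v$ contains $0$, we obtain
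\begin{align*}
|c'_s|&\leq|d_s|+2|h_s|,\\
|c'_e|&\leq|d_e|+|d_v|+|d_{v'}|+2\big(|h_e|+|h_v|+|h_{v'}|\big),\\
|c'_v|&\leq|d_v|+2|h_v|+\sum_{e\ni v}|c'_e| .
\end{align*}
We also have $q|h_i|\leq|c'_i|+|d_i|$ and $|d_i|\leq|c_i|+|h_{i-1}|+|h_{i+1}|$.

Write $j\sim i$ if the blocks of $i$ and $j$ are at distance at most $2$ in $X_k$. This relation is
symmetric, and each $i$ is related to at most $10J$ positions. The inequalities above give an
absolute constant $C$ such that
\[
q|h_i|\leq C\sum_{j\sim i}\big(|c_j|+|h_j|\big)\qquad\text{for all }i .
\]
The same inequality then holds for $\bar h_i:=\max_{W\subset U}|h^W(c)_i|$. Summing over $i$, we
find for $q\geq20CJ$ that
\[
\sum_i\bar h_i\leq20CJ\,|c|_1/q .
\]

Suppose that some $v\in U$ lies in none of the sets $\tau(h^W(c))$, $W\subset U$. Then
$h^W(c)=h^{W\smallsetminus v}(c)$ for all $W\subset U$, and the terms of $\psi_U(c)$ cancel in pairs.
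Since $\psi_U(c)\neq0$, these sets must cover $U$. Hence $|U|\leq6\sum_i\bar h_i$, and we may take
$C_1=120CJ$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.expansion}}
Regard the edge coefficients $c_e$ as independent copies of $\mathbf m$, and put
$\eta_e:=(|c_e|-\mu)/\beta$. Then
\[
\EE\eta_e=0,\qquad\EE\eta_e^2=y,\qquad|\eta_e|\leq1+|c_e| .
\]
The interval $I_v(c)$ contains $1+\sum_{e\ni v}|c_e|$ integers. Therefore
\begin{equation}\label{e.affine}
\sum_{c_v\in\ZZ}z^{\dist(c_v,I_v(c))}=\alpha+\sum_{e\ni v}|c_e|
=\beta\Big(1+\sum_{e\ni v}\eta_e\Big).
\end{equation}
This expression is affine in the $\eta_e$, which is the purpose of the choice of $\calD_k$.

Let $s(U)$ be the number of spare positions attached to $U$. Put
\[
\Psi_U:=\alpha^{-s(U)}\beta^{-|U|}\sum\psi_U(c)\,
z^{\sum_s|c_s|+\sum_{v\in U}\dist(c_v,I_v(c))},
\]
where $s$ runs over those positions, and the outer sum is over all values of the spare and vertex
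coefficients attached to $U$. Thus $\Psi_U$ is a function of the $c_e$ with $e$ meeting $U$, and
it is multiplicative over the components of $U$. By \eqref{e.Zphi} and \eqref{e.affine},
\begin{equation}\label{e.expand}
\alpha^{-\nu(V)}\beta^{-|V|}Z(V;z)=\sum_{U\subset V}
\EE\Big[\Psi_U\prod_{v\in V\smallsetminus U}\Big(1+\sum_{e\ni v}\eta_e\Big)\Big].
\end{equation}

\medskip\noindent\emph{Dimers and pieces.}
Expand the product in \eqref{e.expand}, so that each $v\in V\smallsetminus U$ selects at most one
edge. Since $\EE\eta_e=0$, a term vanishes unless every selected edge either meets $U$ or is
selected by both of its ends. An edge of the second kind is a dimer, and it contributes a factor $y$.

Call a \emph{piece} a pair $(K,F)$, where the \emph{core} $K$ is a polymer and $F$ is a set of edges
joining $K$ to pairwise distinct vertices outside $K$. Its \emph{support} consists of $K$ and these
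vertices, so it has at most $4|K|$ elements. Its weight is
\[
g(K,F):=\EE\Big[\Psi_K\prod_{e\in F}\eta_e\Big].
\]
No edge meets two components of $U$, so the expectations factor. Thus \eqref{e.expand} is the total
weight of the collections of dimers and pieces that have pairwise disjoint supports in $V$ and in
which no edge joins two different cores.

We remove the last condition by inclusion--exclusion. That is, we sum over all sets $G$ of edges
joining different cores, with the sign $(-1)^{|G|}$, and we group together the pieces linked by $G$.
This gives assertion (1) with
\begin{equation}\label{e.b}
b_k(\gamma):=\sum(-1)^{|G|}\prod_jg(K_j,F_j).
\end{equation}
Here the sum is over the sets of pieces whose supports partition $\gamma$, and over the sets $G$ that
link all of these pieces together.

\medskip\noindent\emph{Smallness.}
We have $\alpha,\beta\geq1$ and $z\leq1/2$. Lemmas~\ref{l.norm} and~\ref{l.rare} therefore give, for
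$q\geq C_1$,
\[
|g(K,F)|\leq2^{|K|}\sum_{\substack{c\in B(K)\\|c|_1\geq q|K|/C_1}}
2^{-|c|_1/3}\prod_i(1+|c_i|)\leq\delta^{|K|},
\]
where
\[
\delta:=2^{1-q/(6C_1)}\Big(\sum_{m\in\ZZ}(1+|m|)\,2^{-|m|/6}\Big)^{J+2}.
\]
Note that $\delta\to0$ as $q\to\infty$.

A term of \eqref{e.b} is determined by two kinds of data. For each vertex of $\gamma$ we record that
it lies in a core, or else which edge it selects. For each edge inside $\gamma$ we record whether it
lies inside a core, in $G$, or neither. There are thus at most
$4^{|\gamma|}3^{3|\gamma|/2}\leq21^{|\gamma|}$ terms. Once $\delta\leq1$ we get
$|b_k(\gamma)|\leq(21\delta^{1/4})^{|\gamma|}$. So $b_k$ is $\varepsilon$-small for large $q$, uniformly
in $k$ and $z$.

The same bounds show that the series defining $g(K,F)$ converge uniformly, so $b_k$ is continuous in
$z$. The whole construction is invariant under $v\mapsto v+2$, so $b_k$ is $L$-invariant.

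\medskip\noindent\emph{Independence of $k$.}
Let $\gamma\subset H$ be a polymer with $|\gamma|<k/2$, where $k\geq11$. The first coordinates of two
points in the $2$-neighbourhood of $\gamma$ differ by less than $k-1$. So $\pi_k$ maps this
neighbourhood isomorphically onto that of $\pi_k\gamma$. It preserves colours and the two types of
edge. It also takes the lexicographic order, with the second coordinate compared first, to the order
of $\ZZ$.

These data determine the positions attached to $\pi_k\gamma$, their labels and their order, and the
groups $R(W)$ for $W\subset\pi_k\gamma$. They therefore determine \eqref{e.b}. Hence
$b_k(\pi_k\gamma)$ is the same for all such $k$, and we define $b_\infty(\gamma)$ to be this common
value. \qed

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We first compare the pressures on $X_k$ and on $H$, and then choose the parameters. Decreasing the
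constant of Proposition~\ref{p.cover}, we assume that $y_0\leq10^{-15}$.

\subsection{Cylinders and the plane}

\begin{prop}\label{p.compare}
Let $0<y\leq y_0$. Let $b_k$ and $b_\infty$ be real, $L$-invariant, $y^5$-small activities on $X_k$
and $H$ that satisfy assertion {\rm(2)} of Proposition~\ref{p.expansion}. Put
$a_k:=y\mathbf 1_E+b_k$ and $a_\infty:=y\mathbf 1_E+b_\infty$. Then
\[
\Delta_k:=\pr(X_k,a_k)-\pr(H,a_\infty)
\]
tends to $0$ and is strictly positive for all large odd $k$.
\end{prop}

\begin{proof}
All activities below are $\theta$-small with $\theta:=2\sqrt y$. Let $k\geq11$ and $m:=(k+1)/2$.
Lemma~\ref{l.pressure}(3) gives $|\Delta_k|\leq4(1296\theta)^m$, so $\Delta_k\to0$.

Let $a'$ be the activity on $H$ that equals $a_\infty$ on polymers of size less than $m$ and vanishes
on the others. For $s=1,2,4$ consider the finite graph
\[
T_s:=H\big/\big\langle s(k,-1),\,(0,4k)\big\rangle,
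\]
which has $4sk^2$ vertices. The non-trivial deck transformations of $H\to T_s$ move each vertex a
distance at least $sk$. So $a'$ descends to an activity on $T_s$, and likewise on $X_k$, supported on
polymers of size less than $m$. On $X_k$ it is the truncation of $a_k$.

By Lemma~\ref{l.pressure}(2),
\begin{equation}\label{e.trunc}
|\pr(X_k,a_k)-\pr(X_k,a')|+|\pr(H,a_\infty)-\pr(H,a')|\leq4(18y^5)^m .
\end{equation}
The non-trivial deck transformations of $X_k\to T_1$ and of $H\to T_4$ move each vertex a distance at
least $4k$. By Lemma~\ref{l.pressure}(3),
\begin{equation}\label{e.tori}
|\pr(X_k,a')-\pr(T_1,a')|+|\pr(H,a')-\pr(T_4,a')|\leq8(1296\theta)^{4k}.
\end{equation}

Proposition~\ref{p.cover} applies to the double covers $T_4\to T_2$ and $T_2\to T_1$. The cycle
$0,1,\dots,k,0$ of $T_1$ has length $k+1$. It lifts to a path from $(0,0)$ to $(k,-1)$ in $H$, and this
path is not closed in $T_2$. Hence
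\begin{equation}\label{e.gain}
\pr(T_2,a')\geq\pr(T_4,a'),\qquad
\pr(T_1,a')-\pr(T_2,a')=\frac1{8k^2}\log\frac{\Xi(T_1)^2}{\Xi(T_2)}
\geq\frac{(y/3)^{k+1}}{8k^2}.
\end{equation}
Combining \eqref{e.trunc}, \eqref{e.tori} and \eqref{e.gain}, we obtain
\[
\Delta_k\geq\frac{(y/3)^{k+1}}{8k^2}-8\big(2592^4y^2\big)^k-4\big(18y^5\big)^{(k+1)/2}.
\]
Since $y\leq10^{-15}$, both $2592^4y^2$ and $(18y^5)^{1/2}$ are smaller than $y/3$. The right hand side
is therefore positive for large $k$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Recall the functions $\alpha,\beta,y$ of $z$ from \S~\ref{s.carry}, and put
\[
\Phi(z):=\log z+(2J-2)\log\alpha(z)+2\log\beta(z).
\]
We make four choices, in this order:
\begin{itemize}
\item $z_+\in(0,1/3)$ such that $y(z)\leq y_0$ on $(0,z_+]$;
\item $J\geq3$ such that $\Phi(z_+)>2$;
\item $z_-\in(0,z_+)$ such that $\Phi(z_-)<-2$;
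\item $q_0$ as in Proposition~\ref{p.expansion}, for $\varepsilon:=\min_{[z_-,z_+]}y^5$.
\end{itemize}
Let $q\geq q_0$ and $z\in[z_-,z_+]$. Let $b_k,b_\infty$ be given by Proposition~\ref{p.expansion}, and
let $a_k,a_\infty$ be as in Proposition~\ref{p.compare}. Define
\[
\Phi_k(z):=\Phi(z)+2\pr(X_k,a_k),\qquad\Phi_\infty(z):=\Phi(z)+2\pr(H,a_\infty).
\]
These functions are continuous, because the series defining the pressure converges uniformly. Since
$|\pr|\leq\log2<1$, they are negative at $z_-$ and positive at $z_+$.

We have $\nu(V_n)=(2J-2)n+O(k)$. So Proposition~\ref{p.expansion}(1) and Lemma~\ref{l.pressure}(1) give
\[
\Phi_k(z)=\lim_{n\to\infty}\frac1n\log\big(z^nZ(V_n;z)\big).
\]
In particular $\Phi_k(z)-\log z$ is non-decreasing, and $\Phi_k$ has a unique zero $z_k$. The series of
Lemma~\ref{l.radius} converges where $\Phi_k<0$ and diverges where $\Phi_k>0$. Thus
\[
\omega(\Gamma_P,S_k)=1/z_k .
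\]

Let $z_\infty$ be a zero of $\Phi_\infty$, and apply Proposition~\ref{p.compare} at $z=z_\infty$. It shows
that $\Phi_k(z_\infty)=2\Delta_k$ tends to $0$ and is positive for large $k$. For such $k$ we get
$z_k<z_\infty$ and
\[
0<\log z_\infty-\log z_k\leq\Phi_k(z_\infty)-\Phi_k(z_k)=2\Delta_k .
\]
This proves (1) and (2) with $\omega_\infty:=1/z_\infty>3$. A sequence that converges to its limit strictly
from above has a strictly decreasing subsequence, so $\xi(\Gamma_P)$ is not well-ordered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
(1) The fundamental group of a closed $\Sol$ manifold has a subgroup of finite index of the form
$\ZZ^2\rtimes_M\ZZ$, with $M\in\SL(2,\ZZ)$ of trace greater than $2$ \cite{Sco}. Every group of this form is
a lattice in $\Sol$ and embeds in $\SL(3,\ZZ)$.

Choose $m$ with $q:=\operatorname{tr}M^m\geq q_0$, and choose $0\neq u\in\ZZ^2$. As $M^m$ has no rational
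eigenvector, $N:=\ZZ u+\ZZ M^mu$ has finite index in $\ZZ^2$. If $x$ acts by $M^m$, then $N$ is isomorphic to
$\ZZ[x^{\pm1}]/(q-x-x^{-1})$. So the finite index subgroup $N\rtimes2Jm\ZZ$ is one of the groups of
Theorem~\ref{t.main}.

(2) Generate $\Gamma\times F_2$ by $S_k$ together with a basis of $F_2$. The growth series is the product of
those of the factors. The growth rate is therefore $\max(\omega(\Gamma,S_k),3)$, which equals
$\omega(\Gamma,S_k)$ for large $k$.

(3) Take $P=q-x$, with $q$ a large power of $n$.

(4) This follows from (1).
\end{proof}

\section{List of notations}

\noindent
\begin{tabular}{p{.22\textwidth}p{.70\textwidth}}
$\omega(\Gamma,S)$, $\xi(\Gamma)$ & growth rate and set of growth rates, \S~1\\
$\Xi$, $\pr$ & polymer partition function and pressure, \S~\ref{s.prelim}\\
$H$, $X_k$, $L$ & hexagonal lattice, cylinders, translation group, \S~\ref{s.hex}\\
$S_k$, $\|\cdot\|$ & generating sets and word length on $\ZZ[x^{\pm1}]$, \S~\ref{s.gens}\\
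$\tau(h)$, $Z(U;z)$ & vertices affected by a carry, sum over cosets, \S~\ref{s.gens}\\
$\alpha$, $\beta$, $y$ & normalizing factors and dimer weight, \S~\ref{s.carry}\\
$b_k$, $b_\infty$ & activities due to carries, Proposition~\ref{p.expansion}
\end{tabular}

\end{document}
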